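\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\dashv$\par\medskip}

\newcommand{\ta}{\mathbf{a}}
\newcommand{\tu}{\mathbf{u}}
\newcommand{\tv}{\mathbf{v}}
\newcommand{\uv}{\underline{\mathbf{v}}}
\newcommand{\uy}{\underline{y}}

\title{Flat Array Fragments with Counting:\\ a Short Decidability Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alberti, Ghilardi and Pagani proved that satisfiability is decidable for E-flat formulae, which combine Presburger arithmetic, arrays and cardinalities of definable sets of indices. Their proof goes through two Venn decompositions and the elimination of unary counting quantifiers. We give a short proof that assumes only Presburger's theorem. A single translation removes arrays and cardinalities together, and the elimination of counting used in the original proof follows as a special case.
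\end{abstract}

\section{Introduction}

Logics for verification often need to count: the correctness of a fault-tolerant protocol, for instance, may depend on how many processes are in a given state. The logic BAPA~\cite{BAPA} provides cardinalities of uninterpreted sets, and unary counting quantifiers~\cite{Apelt,Schweikardt} provide cardinalities of sets defined in Presburger arithmetic. Both are decidable. Sets defined by the contents of arrays are more delicate, since unrestricted use of one free unary symbol already makes Presburger arithmetic undecidable~\cite{Halpern}.

Alberti, Ghilardi and Pagani~\cite{AGP16,AGP17} introduced the \emph{flat} and \emph{E-flat} formulae for this purpose. These can relate indices, array entries and cardinalities, as in $\sharp\{x\mid a(x)<x+z\}=z$. The main theorem of~\cite{AGP16} (Theorem~2 there) says that satisfiability of E-flat formulae is decidable. Its proof has three stages: a normal form, a reduction to arithmetic with counting quantifiers, and the elimination of those quantifiers.

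We prove the same theorem by translating directly into Presburger arithmetic. The sets being counted can be very irregular in a given model. However, we can choose new array entries so that these sets keep their cardinalities and become unions of boundedly many disjoint arithmetic progressions with a known step. An arithmetic formula can then quantify over the first element and the length of each progression, and every cardinality is a sum of these lengths. Thus we never have to compute the cardinality of a definable set.

Section~\ref{sec:prelim} fixes the syntax, and Section~\ref{sec:sat} contains the whole decidability proof. As a complement, Section~\ref{sec:simple} derives the NP bound of~\cite{AGP16} for simple formulae in a similar way. Section~\ref{sec:concl} compares our argument with earlier ones.

\section{Preliminaries}\label{sec:prelim}

We use the language of~\cite{AGP16}. Terms are built from numerals, variables and parameters (free constants) by means of $+$, $-$, \emph{reads} $a(t)$, where $a$ is an array symbol, and \emph{counting terms} $\sharp\{x\mid\phi\}$, which bind $x$. Atoms have the form $t<t'$, $t=t'$ or $t\equiv_n t'$, where the modulus $n\geq1$ is a numeral. Formulae are built from atoms by Boolean connectives and quantifiers.

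Variables and parameters range over $\mathbb Z$. A distinguished parameter $N$ determines the set of \emph{indices} $[0,N)$, which is empty if $N\leq0$. An array is a function $\mathbb Z\to\mathbb Z$ that vanishes outside $[0,N)$, and $\sharp\{x\mid\phi\}$ denotes the number of indices $x$ satisfying $\phi$. A formula is \emph{satisfiable} if it is true for some values of its parameters, free variables and array symbols. Substitutions never capture variables.

\subsection{Arithmetic, basic and flat formulae}

A formula is \emph{arithmetic} if it has no reads and no counting terms. It is \emph{basic} if it results from an arithmetic formula by substituting reads $a(y)$, with $y$ a variable, for some free variables. The \emph{flat} formulae form the least class that contains the basic formulae and is closed under substituting a term $\sharp\{x\mid\beta\}$, with $\beta$ basic, for a free variable.

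The only result assumed in Section~\ref{sec:sat} is the following.

\begin{theorem}[Presburger~\cite{Presburger}; see also~\cite{Haase}]\label{thm:pres}
Every arithmetic formula can be effectively transformed into an equivalent quantifier-free arithmetic formula. Satisfiability of arithmetic formulae is decidable.
\end{theorem}

\section{Satisfiability for E-flat formulae}\label{sec:sat}

\begin{definition}[\cite{AGP16}]
An \emph{E-flat} formula has the form $\exists z_1\cdots\exists z_K\,\phi$, where $\phi$ is
\begin{equation}\label{eq:flat}
\alpha(\uy,\ta(\uy))\ \wedge\ \bigwedge_{l=1}^K \sharp\{x\mid\beta_l(x,\ta(x),\uy,\ta(\uy))\}=z_l
\end{equation}
and $\alpha(\uy,\uv)$ and the $\beta_l(x,\tu,\uy,\uv)$ are arithmetic.
\end{definition}

Here $\ta=a_1,\dots,a_s$ lists the array symbols, and $\uy=y_1,\dots,y_r$ lists all free variables of $\phi$, \emph{including} the $z_l$. The $s$-tuple of variables $\tu$ is a placeholder for $\ta(x)$, and the $s$-tuples $\uv=\tv_1,\dots,\tv_r$ are placeholders for $\ta(y_1),\dots,\ta(y_r)$. Parameters are not displayed. Any $z_l$ may occur in any $\beta_h$, also as the argument of a read. Every flat formula is equivalent to an E-flat one, obtained by naming its counting terms with fresh variables, innermost first.

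For $m\geq1$, an \emph{$m$-progression} is a set
\[
P(b,n)=\{b+mk\mid 0\leq k<n\}\qquad(b\in\mathbb Z,\ n\geq0).
\]
It has exactly $n$ elements. For a fixed numeral $m$, the condition $x\in P(b,n)$ is the arithmetic formula $\exists k\,(0\leq k<n\wedge x=b+mk)$. We need one standard consequence of quantifier elimination.

\begin{lemma}\label{lem:cells}
Given finitely many arithmetic formulae and a variable $x$, one can compute $m,L\geq1$ with the following property. For all values of the parameters and of the variables other than $x$, the set $[0,N)$ is a disjoint union of $m$-progressions $C_1,\dots,C_L$, on each of which every given formula has a constant truth value.
\end{lemma}

\begin{proof}
Eliminate quantifiers and express equalities by means of $<$. Let $d$ be the number of inequalities in the resulting formulae, let $m$ be a positive common multiple of their moduli, and put $L=m(d+1)$.

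Now fix all values except that of $x$. An inequality is linear in $x$, so its truth value changes at most once as $x$ increases. Hence $[0,N)$ splits into $d+1$ intervals, possibly empty, on which all the inequalities are constant. The congruences depend only on $x$ modulo $m$, so it suffices to split each interval into its $m$ residue classes.
\end{proof}

\begin{theorem}\label{thm:main}
Given $\phi$ as in~\eqref{eq:flat}, one can compute an arithmetic formula $\psi(\uy)$ such that, for all values of $\uy$ and of the parameters, $\psi$ holds if and only if some arrays $\ta$ satisfy $\phi$. In particular, the satisfiability problem for E-flat formulae is decidable.
\end{theorem}

\begin{proof}
Call a set $S\subseteq\{1,\dots,K\}$ a \emph{type}, and let $\theta_S(x,\uy,\uv)$ be the arithmetic formula
\[
\exists\tu\,\Big(\bigwedge_{l\in S}\beta_l(x,\tu,\uy,\uv)\ \wedge\ \bigwedge_{l\notin S}\neg\beta_l(x,\tu,\uy,\uv)\ \wedge\ \bigwedge_{j=1}^r(x=y_j\to\tu=\tv_j)\Big).
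\]
Informally, $\theta_S$ says that the index $x$ can be given type $S$. Apply Lemma~\ref{lem:cells} to the formulae $\theta_S$ to get $m$ and $L$. For each $i=1,\dots,L$ and each type $S$, take fresh variables $b_{i,S},n_{i,S}$, and write $P_{i,S}$ for $P(b_{i,S},n_{i,S})$. The formula $\psi$ says that there exist $\uv$, $b_{i,S}$ and $n_{i,S}\geq0$ such that
\begin{align}
&\alpha(\uy,\uv)\ \wedge\ \bigwedge\nolimits_{j}\big(y_j\notin[0,N)\to\tv_j=\mathbf 0\big),\label{eq:a}\\
&\text{the $P_{i,S}$ are pairwise disjoint and their union is $[0,N)$},\label{eq:b}\\
&\bigwedge\nolimits_{i,S}\forall x\,\big(x\in P_{i,S}\to\theta_S(x,\uy,\uv)\big),\label{eq:c}\\
&\bigwedge\nolimits_{l}\ z_l=\sum\nolimits_{i}\sum\nolimits_{S\ni l}n_{i,S}.\label{eq:d}
\end{align}
These conditions are arithmetic, because membership in $P_{i,S}$ is.

\emph{Suppose that $\psi$ holds.} By~\eqref{eq:b}, each index $x$ lies in exactly one $P_{i,S}$. Using~\eqref{eq:c}, let $\ta(x)$ be a witness $\tu$ for $\theta_S$ at $x$. Put $\ta(x)=\mathbf 0$ outside $[0,N)$. Then $\ta(y_j)=\tv_j$ for every $j$: this follows from the last conjunct of $\theta_S$ if $y_j$ is an index, and from~\eqref{eq:a} otherwise. Therefore $\alpha(\uy,\ta(\uy))$ holds, and $\beta_l(x,\ta(x),\uy,\ta(\uy))$ holds at $x\in P_{i,S}$ exactly when $l\in S$. As $P_{i,S}$ has $n_{i,S}$ elements, \eqref{eq:d} gives the counting constraints of $\phi$.

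\emph{Suppose that $\ta$ satisfies $\phi$.} Put $\tv_j=\ta(y_j)$, so that~\eqref{eq:a} holds, and let $C_1,\dots,C_L$ be the progressions that Lemma~\ref{lem:cells} provides for these values. Give each index $x$ the type $\{l\mid\beta_l(x,\ta(x),\uy,\ta(\uy))\text{ holds}\}$, and let $n_{i,S}$ be the number of indices of type $S$ in $C_i$. Then~\eqref{eq:d} holds. Since $\sum_S n_{i,S}=|C_i|$, we can cut $C_i$ into consecutive pieces $P_{i,S}$ of lengths $n_{i,S}$, taking the types in any order. These pieces are $m$-progressions and satisfy~\eqref{eq:b}. Finally, if $P_{i,S}$ is nonempty, then some $x\in C_i$ has type $S$. The formula $\theta_S$ holds at this $x$, with witness $\ta(x)$, and hence on all of $C_i$. This gives~\eqref{eq:c}.

Thus $\exists z_1\cdots\exists z_K\,\phi$ is satisfiable if and only if $\psi$ is, which is decidable by Theorem~\ref{thm:pres}.
\end{proof}

As an example, take $\sharp\{x\mid 2a(x)=x\}=z$. In a model, the counted set may be any set of $z$ even indices. Every even index can be given either type, so we can replace this set by $\{0,2,\dots,2z-2\}$. It is the types that are rearranged here. The entries must be chosen afresh, since moving an entry to another index need not preserve $2a(x)=x$.

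The result on which the original proof relies~\cite[Theorem~1]{AGP16} now follows from the case without arrays.

\begin{corollary}[\cite{Apelt,Schweikardt}]
Every formula without array symbols can be effectively transformed into an equivalent arithmetic formula.
\end{corollary}

\begin{proof}
Take an innermost occurrence of a counting term $t$, and write the smallest atom containing it as $A(t)$. For a fresh $z$, Theorem~\ref{thm:main} with $s=0$ gives an arithmetic $\psi$ equivalent to $t=z$. Replace $A(t)$ by $\exists z\,(\psi\wedge A(z))$, and repeat until no counting term is left.
\end{proof}

\section{The simple subcase}\label{sec:simple}

An E-flat formula is \emph{simple} if $x$ occurs in the $\beta_l$ only through $\ta(x)$. We then write $\beta_l(\tu,\uy,\uv)$. As in the complexity analysis of~\cite{AGP16}, we take $\alpha$ and the $\beta_l$ to be quantifier-free. The simple flat formulae of that paper are brought to this form in polynomial time by naming their counting terms.

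In this case the progressions can be replaced by polynomially many blocks on which the arrays are constant. The bound on their number comes from the exchange argument of Eisenbrand and Shmonin~\cite{ES}, whose result is also used in~\cite{KR,AGP16,RK}; we include the argument. We use the classical fact that satisfiability of quantifier-free arithmetic formulae is NP-complete (see~\cite{Haase}).

\begin{theorem}[{cf.~\cite[Theorem~3]{AGP16}}]
The satisfiability problem for simple E-flat formulae with quantifier-free $\alpha,\beta_1,\dots,\beta_K$ is NP-complete.
\end{theorem}

\begin{proof}
Hardness holds already without arrays and counting. For the upper bound, put $p=4(K+1)^2$. Take $s$-tuples of variables $\tv_j$ and variables $n_j\geq0$ for $1\leq j\leq r+p$, where $\uv$ still denotes $\tv_1,\dots,\tv_r$. Write $[\chi]\in\{0,1\}$ for the truth value of $\chi$. Conjoin~\eqref{eq:a} with
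\begin{align*}
&y_i=y_j\to\tv_i=\tv_j &&(i,j\leq r),\\
&n_j=\big[\,y_j\in[0,N)\setminus\{y_1,\dots,y_{j-1}\}\,\big] &&(j\leq r),\\
&\textstyle\sum_{j=1}^{r+p} n_j=\max(N,0),\\
&\textstyle z_l=\sum_{j=1}^{r+p}\,[\beta_l(\tv_j,\uy,\uv)]\,n_j &&(l\leq K).
\end{align*}
Each term defined by two cases can be named by a fresh variable. This yields a quantifier-free arithmetic formula in polynomial time, and we show that it is equisatisfiable with~\eqref{eq:flat}. Write $R=[0,N)\setminus\{y_1,\dots,y_r\}$.

Given a solution, put $\ta(y_j)=\tv_j$ for $j\leq r$. Since $|R|=\sum_{j>r}n_j$, we can fill $R$ with $n_j$ copies of $\tv_j$ for each $j>r$. These arrays satisfy~\eqref{eq:flat}.

Conversely, take a model of~\eqref{eq:flat} in which the number $q$ of distinct values of $\ta$ on $R$ is least. To each such value $\tu$ attach the vector
\[
\big(1,[\beta_1(\tu,\uy,\ta(\uy))],\dots,[\beta_K(\tu,\uy,\ta(\uy))]\big).
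\]
If $2^q>(q+1)^{K+1}$, then two different sets $A,B$ of these values have the same sum of vectors. After we remove their intersection, they are disjoint and have the same nonzero size. Let $t$ be the least number of occurrences in $R$ of a member of $A$. Pair $A$ with $B$, and overwrite $t$ occurrences in $R$ of each member of $A$ by its partner. This preserves $\ta(\uy)$ and all the counts, and it lowers $q$, a contradiction.

Hence $q\leq(K+1)\log_2(q+1)\leq2(K+1)\sqrt q$, so $q\leq p$. For $j\leq r$, put $\tv_j=\ta(y_j)$ and take $n_j$ as prescribed. Let the other pairs $(\tv_j,n_j)$ list the values on $R$ with their multiplicities, with $n_j=0$ for unused $j$. This is a solution.
\end{proof}

\section{Conclusions and related work}\label{sec:concl}

We derived the decidability of E-flat formulae from Presburger's theorem with one elementary lemma and one translation.

The proof in~\cite{AGP16} first encodes each read $a(y)$ by a case split and an extra counting constraint, and passes to the Venn regions of the $\beta_l$. It then classifies the indices by the \emph{set} of regions available to them. This is a second Venn decomposition, tied to the first by a linear system. The remaining counting terms are removed by the theorem of Apelt and Schweikardt~\cite{Apelt,Schweikardt}, whose proof in the appendix of~\cite{AGP16} uses nine auxiliary lemmas. The journal version~\cite{AGP17} also proceeds by reduction to counting quantifiers. Our proof keeps the first Venn decomposition, in the form of types, and needs neither the normal form for reads, nor the second decomposition, nor the elimination of counting.

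The last stage of the original proof could also be carried out with the procedure of Chistikov, Haase and Mansutti~\cite{CHM}. That procedure normalizes coefficients, splits into cases on the order of terms and the residues of variables, cuts the range into segments, computes the number of solutions in each segment, and adds the results. Lemma~\ref{lem:cells} corresponds to the cutting step. The other steps serve to express endpoints and cardinalities in terms of the free variables. We avoid them because we need only the step of the progressions and a bound on their number: $\psi$ guesses the progressions and checks them by~\eqref{eq:b} and~\eqref{eq:c}. The extra work in~\cite{CHM} yields quantifier-free output with size bounds, whereas $\psi$ has quantifiers, and we claim no improved complexity bound for E-flat formulae.

Several of our ingredients are borrowed. Lemma~\ref{lem:cells} is folklore, and is a weak form of Presburger cell decomposition~\cite{Cluckers}. Replacing $\ta(x)$ by an existentially quantified tuple is taken from~\cite{AGS,AGP16}. The guards $x=y_j\to\tu=\tv_j$ are the usual Ackermann consistency conditions, used for flat array properties in~\cite{AGS}. Laying out indices of equal type consecutively occurs in~\cite{AGP16} for simple formulae, where it rests on permutation invariance. Our contribution is to observe that this layout works for all E-flat formulae inside each $C_i$, and that it makes a separate elimination of counting unnecessary.

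Elimination of array quantifiers in related fragments was developed by Ghilardi and Pagani~\cite{GP}, and we claim novelty only for the proof of Theorem~\ref{thm:main}, not for its statement. The later results of Raya and Kun\v{c}ak~\cite{RK} on complexity and of Raya and Ringeissen~\cite{RR} on interpolation concern sets defined by array entries alone. They do not cover constraints that relate an entry arithmetically to its index.

\end{document}
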